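\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ffi}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Minimal links and a gap in the generator degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A link of a projective subscheme is {\em minimal} if it uses a complete intersection of the least possible degree. By a theorem of Gaeta, minimal links carry every arithmetically Cohen-Macaulay (ACM) subscheme of codimension two to a complete intersection. Migliore and Nagel, building on their work with Huneke and Ulrich, showed that minimal links can fail to reach a minimal element of the even liaison class, both for licci subschemes of any codimension $\geq 3$ and for non-ACM subschemes of any codimension $\geq 2$.

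We give a short proof of their theorem, valid over any field. We observe that a sufficiently long gap in the generator degrees of two linked ideals determines the type of the next minimal link, and that the residual inherits the gap. One explicit basic double link then gives the licci and the non-ACM examples, in all codimensions at once.
\end{abstract}

\maketitle

\section{Introduction}

Liaison theory studies a subscheme $V \subset \PP^n$ by placing it in a complete intersection of the same dimension and passing to the residual. If the aim is to simplify $V$, the obvious choice is a complete intersection of least degree. The resulting link is called a {\em minimal link} of $V$. Gaeta \cite{gaeta} proved that this choice succeeds for arithmetically Cohen-Macaulay (ACM) subschemes of codimension two: finitely many minimal links lead to a complete intersection.

The same strategy can be tried in other even liaison classes, once one has said what it should reach. We follow the conventions of \cite{MN}. Among the {\em licci} subschemes, those in the liaison class of a complete intersection, the {\em minimal elements} are the complete intersections. In a non-ACM even liaison class all members have the same intermediate cohomology modules up to a shift, and the {\em minimal elements} are those for which the modules sit furthest to the left.

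Huneke, Migliore, Nagel and Ulrich \cite{HMNU} found that the strategy can fail for licci subschemes of codimension at least three. Migliore and Nagel then treated non-ACM subschemes and arrived at the following result \cite[Theorem 1.2]{MN}, which is the subject of this paper.

\begin{theorem} \label{thm-main}
Let $c$ and $d$ be integers such that either
\begin{itemize}
\item[(a)] $c \geq 3$ and $d \geq 0$, or
\item[(b)] $c \geq 2$ and $d \geq 1$.
\end{itemize}
Then $\PP^{c+d}$ contains an equidimensional, locally Cohen-Macaulay subscheme $X$ of dimension $d$, lying in no hyperplane, such that neither $X$ nor any subscheme obtained from $X$ by a sequence of minimal links is minimal in its even liaison class.

In case (a) one can take $X$ to be licci, and in case (b) one can take $X$ to be non-ACM. If $c = 2$, then $X$ is moreover linked in two steps to a minimal element of its even liaison class.
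\end{theorem}

The ranges (a) and (b) make explicit a restriction that is noted in \cite{MN} just after the statement: by Gaeta's theorem an example of codimension two cannot be ACM, so it can be neither licci nor zero-dimensional.

The original proof has three parts. In codimension two, the minimal elements of two residual classes are computed from syzygy modules, and $N$-type and $E$-type resolutions are followed through the possible links by mapping cones \cite[Section 3]{MN}. Higher codimension is reached by showing that minimal links lift from general hypersurface sections \cite[Section 4]{MN}. The licci case is taken from \cite[Theorem 3.2 and Proposition 3.4]{HMNU}, which has its own analysis of resolutions and its own argument for hypersurface sections. Keyton \cite{keyton} later obtained licci ideals with a stronger property, by a still closer study of Betti tables. We know of no other proof of the full theorem.

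From these papers we keep two ideas: to start from a basic double link, and to look for a numerical condition that minimal links reproduce. The simplification comes from the choice of the condition, which refers only to the generators of the ideals. Suppose that $I$ and $J$ are linked by forms $f_1,\dots,f_{c-1}$ of degree $a$ and one form of degree $b$, and that $J$ contains a further form $u$ of degree $a$. If $I$ has no minimal generators in degrees $b-a,\dots,b-1$, then for degree reasons $u$ multiplies all forms of degree $<b$ in $I$ into $(f_1,\dots,f_{c-1})$. So these forms generate an ideal of height only $c-1$, and the degree $b$ cannot be lowered in the next link. The next residual has the same gap as $J$, because modulo their linking complete intersections the two ideals are isomorphic.

This argument is insensitive to the codimension and to the depth. It needs no mapping cones, no hypersurface sections, and neither the Rao correspondence nor the Lazarsfeld-Rao property. After recalling four standard facts in Section \ref{sec-facts}, we give the argument in Section \ref{sec-gap}. Section \ref{sec-bdl} contains the construction and the licci case, and Section \ref{sec-nonacm} contains the non-ACM case. The positive results of \cite{MN}, on certain space curves and on Gorenstein ideals of height three, are independent of Theorem \ref{thm-main} and are not discussed here.

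\tableofcontents

\section{Background from liaison theory} \label{sec-facts}

Let $k$ be any field and let $R$ be the homogeneous coordinate ring of $\PP^{c+d}_k$, with irrelevant ideal $\fm$. All ideals are homogeneous, and all isomorphisms preserve degrees. The {\em type} of a complete intersection is the non-decreasing list of the degrees of its minimal generators. We apply the words ACM, locally Cohen-Macaulay and minimal to an unmixed ideal when they apply to the subscheme it defines. If $I$ is unmixed of height $c$ and defines $V$, then its {\em intermediate cohomology modules} are
\[
H^i_*(\cI_V) \cong H^i_\fm(R/I), \qquad 1 \leq i \leq d.
\]
A general reference for the facts below is \cite{migbook}.

\smallskip

(F1) {\em Links} \cite{PS}. Let $I$ be unmixed of height $c$ and let $K \subsetneq I$ be a complete intersection of height $c$. Then $J = K : I$ is unmixed of height $c$, and $I = K : J$. One says that $I$ and $J$ are {\em linked} by $K$.

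\smallskip

(F2) {\em The canonical module} (\cite{PS}; see also \cite[Lemma 1.2.4]{BH}). If $K \subseteq I$ is a complete intersection of height $c$ whose generator degrees add up to $s$, then
\[
(K : I)/K \cong \Hom_R(R/I,R/K) \cong \Ext^c_R(R/I,R)(-s).
\]
In particular, this module depends only on $I$ and $s$.

\smallskip

(F3) {\em Shifts} (Hartshorne, Schenzel \cite{schenzel}). Suppose that $I$ is linked to $J$ and $J$ to $I'$, by complete intersections whose generator degrees add up to $s$ and $s'$, respectively. If $I$ is locally Cohen-Macaulay, then so are $J$ and $I'$, and
\[
H^i_\fm(R/I') \cong H^i_\fm(R/I)(s-s') \qquad \text{for } 1 \leq i \leq d.
\]
Thus a non-ACM ideal $I$ is minimal exactly when no member of its even liaison class has the modules $H^i_\fm(R/I)(h)$ with $h>0$.

\smallskip

(F4) {\em Basic double links} (introduced in \cite{LR}). Let $P$ be unmixed of height $c$, let $B \subset P$ be a complete intersection of height $c-1$, and let $\ell$ be a linear form that is regular on $R/B$. Then $I = \ell P + B$ is unmixed and is linked to $P$ in two steps. Indeed, unmixedness follows from the exact sequence
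\[
0 \to (R/P)(-1) \stackrel{\ell}{\longrightarrow} R/I \to R/(B,\ell) \to 0,
\]
and $(B,g) : P = (B,\ell g) : I$ for any form $g \in P$ that is regular on $R/B$. If $P$ is locally Cohen-Macaulay and not ACM, then by (F3) the same holds for $I$, whose modules lie one step to the right of those of $P$. Hence $I$ is not minimal.

\section{A gap in the generator degrees survives minimal links} \label{sec-gap}

In this section we fix positive integers $a$ and $b$ with $b > 2a$, and we write $\tau$ for the type $(a,\dots,a,b)$ of length $c$.

\begin{definition} \label{def-gap}
Two unmixed ideals of height $c$ form an {\em $(a,b)$-pair} if they are linked by a complete intersection of type $\tau$, and each of them
\begin{itemize}
\item[(i)] contains no non-zero form of degree $<a$, and contains at least $c$ linearly independent forms of degree $a$;
\item[(ii)] is generated by forms of degree $<b-a$ together with forms of degree $\geq b$.
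\end{itemize}
\end{definition}

\begin{proposition} \label{prop-gap}
Let $I, J$ be an $(a,b)$-pair, and let $K' \subseteq I$ be a complete intersection of height $c$ and of least degree. Then $K'$ has type $\tau$, it is different from $I$, and the ideals $I$ and $J' = K' : I$ again form an $(a,b)$-pair.
\end{proposition}

\begin{proof}
Let $K$ be a complete intersection of type $\tau$ that links $I$ and $J$, and let $B$ be the ideal generated by its $c-1$ generators of degree $a$. By (i) there is a form $u \in J$ of degree $a$ that is not in $B$. If $v \in I$ has degree $<b-a$, then $uv \in K$ has degree $<b$, so $uv \in B$. By (ii) it follows that every form of degree $<b$ in $I$ belongs to $B : u$. This ideal is contained in an associated prime of $B$, which has height $c-1$. Hence every regular sequence of $c$ forms in $I$ has a member of degree $\geq b$. Its other members have degree $\geq a$, by (i). Since $K \subset I$ attains these bounds, $K'$ has type $\tau$.

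Now (F2) gives
\[
J'/K' \cong J/K.
\]
As $K$ and $K'$ have the same Hilbert function, so do $J$ and $J'$. Thus $J'$ satisfies (i). In particular $J' \neq R$, so $K' \neq I$, and $K'$ links $I$ to $J'$ by (F1). Finally, $J'$ is generated by the generators of $K'$, which have degree $a < b-a$ or $b$, together with lifts of generators of $J'/K' \cong J/K$. So $J'$ inherits (ii) from $J$.
\end{proof}

\begin{corollary} \label{cor-gap}
Let $I, J$ be an $(a,b)$-pair, and let $I = I_0, I_1, I_2, \dots$ be a sequence of ideals, each obtained from the preceding one by a minimal link.
\begin{itemize}
\item[(a)] No $I_j$ is a complete intersection.
\item[(b)] If $I$ and $J$ are locally Cohen-Macaulay and non-ACM, and neither is minimal in its even liaison class, then no $I_j$ is minimal in its even liaison class.
\end{itemize}
\end{corollary}

\begin{proof}
Put $I_{-1} = J$. By Proposition \ref{prop-gap} and induction, any two consecutive ideals form an $(a,b)$-pair. A complete intersection is its own complete intersection of least degree, so the proposition gives (a). Each $I_j$ is joined to $I$ or to $J$ by an even number of links, all of type $\tau$. By (F3) these links produce no shift of the cohomology, which proves (b).
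\end{proof}

\begin{remark}
For ACM ideals, the first paragraph of the proof of Proposition \ref{prop-gap} is close to \cite[Remark 3.1]{HMNU}, where the degrees of a regular sequence are bounded from below by the last shifts of a resolution. Those shifts were used earlier by Huneke and Ulrich as an obstruction to being licci \cite[Corollary 5.13]{HU}. The comparison of $J/K$ with $J'/K'$ through the canonical module is classical; see \cite[Section 5]{HPU} for a recent use. What the gap adds is that these two observations suffice to carry the induction, with no information about syzygies.
\end{remark}

\section{Basic double links and the licci case} \label{sec-bdl}

We now construct $(a,b)$-pairs with $b = 3a+1$.

\begin{notation} \label{notation}
For the rest of the paper,
\[
R = k[x,y,w_1,\dots,w_{c-2},z_0,\dots,z_d].
\]
Given an integer $a \geq 2$, we put
\[
W = (w_1^a,\dots,w_{c-2}^a) \qquad \text{and} \qquad K_0 = W + (x^{a-1},y^{3a}).
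\]
If $c=2$ there are no variables $w_i$, and $W = 0$.
\end{notation}

\begin{proposition} \label{prop-bdl}
Let $P$ and $Q$ be linked by $K_0$. Assume that each of them is generated by $W$, by two or more linearly independent forms of degree $a-1$, and by forms of degree $\geq 3a$. Then
\[
I = yP + W + (x^{2a}) \qquad \text{and} \qquad J = yQ + W + (x^{2a})
\]
are basic double links of $P$ and $Q$, and they form an $(a,3a+1)$-pair. In particular, they contain no linear form.
\end{proposition}

\begin{proof}
The first assertion is (F4) with $\ell = y$ and $B = W + (x^{2a}) \subset K_0$. Each of $I$ and $J$ is generated in degrees $a$, $2a$ and $\geq 3a+1$, and contains at least $(c-2)+2$ independent forms of degree $a$. So conditions (i) and (ii) of Definition \ref{def-gap} hold. It remains to show that $K : I = J$ for the complete intersection
\[
K = W + (x^{a-1}y,\ x^{3a+1}+y^{3a+1}).
\]
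We compute modulo $W$. Recall that $(uv,g) : u = (v,g)$ whenever $u$ is regular modulo $g$. This gives
\begin{align*}
K : x^{2a} &= (y,x^{3a+1}) : x^{a+1} = (y,x^{2a}),\\
K : y^2 &= (x^{a-1},y^{3a+1}) : y = K_0 .
\end{align*}
Since $x^{2a}y \in K$, the ideal $K : yP$ contains $x^{2a}$. Therefore
\[
K : I = (y,x^{2a}) \cap (K : yP) = (x^{2a}) + y\,(K : y^2P) = (x^{2a}) + y\,(K_0 : P) = J. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} in case (a)]
Let $c \geq 3$ and take $a = 2$. The complete intersection
\[
P = W + (x,w_1,y^6)
\]
is linked to itself by $K_0 = W + (x,y^6)$, because $K_0 : P = K_0 : w_1 = P$. Thus Proposition \ref{prop-bdl} applies with $Q = P$. Let $X$ be defined by the resulting ideal
\[
I = (w_1^2,\dots,w_{c-2}^2,\ w_1y,\ xy,\ x^4,\ y^7).
\]
Then $X$ lies in no hyperplane and is linked in two steps to a complete intersection. So it is licci and locally Cohen-Macaulay. By Corollary \ref{cor-gap}(a) it is not a complete intersection, and minimal links never lead from it to one.
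\end{proof}

\begin{remark}
For $c=3$ this subscheme has degree $14$. Like the examples in \cite[Theorem 3.2]{HMNU}, it is a basic double link of a complete intersection, although its degrees are outside the range allowed there. That paper gives reduced examples of every degree $\geq 28$, and it reports that a more complicated argument lowers the bound to $10$.
\end{remark}

\section{The non-arithmetically Cohen-Macaulay case} \label{sec-nonacm}

In this section $c \geq 2$ and $d \geq 1$, and we use Notation \ref{notation} with $a = d+2$. We will apply Proposition \ref{prop-bdl} to a multiple structure on a linear space. Consider the monomials
\[
m_0 = y^{3a-1} \qquad \text{and} \qquad m_i = x^iy^{d-i} \quad (1 \leq i \leq d).
\]
Put $t = 6a$ and $p_i = z_i^{\,t-\deg m_i}$, so that every $p_i$ has degree $>3a$ and
\[
\ffi = p_0m_0 + \dots + p_dm_d
\]
is a form of degree $t$. Define
\[
M = W + x\cdot(x,y)^d + (y^{3a}), \qquad P = M + (\ffi), \qquad Q = K_0 : P.
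\]
Note that $K_0 = W + (x^{d+1},y^{3a})$ is properly contained in $P$. For $c=2$ and $d=1$, the ideal $P$ has the familiar form of the ideal of an extremal curve supported on a line (see \cite{HLS}). Multiple structures on linear spaces of higher dimension are studied, for instance, in \cite{manolache,vatne}. We verify directly everything that we need. The graded $k$-dual of a module $N$ is denoted by $N^\vee$.

\begin{lemma} \label{lem-P}
The ideal $P$ is unmixed of height $c$, locally Cohen-Macaulay and not ACM, and $H^i_\fm(R/P) = 0$ for $i<d$. If $c = 2$, then
\[
H^d_\fm(R/P)^\vee \cong (R/\fa)(t-d-1), \qquad \text{where } \fa = (x,y,p_0,\dots,p_d).
\]
\end{lemma}

\begin{proof}
Let $S = k[z_0,\dots,z_d]$. The monomials in $x,y,w_1,\dots,w_{c-2}$ outside $M$ form a finite $S$-basis of $R/M$. Among them are the products $wm_i$, where $w$ runs through the monomials in $w_1,\dots,w_{c-2}$ outside $W$. Since $(x,y)m_i \subset M$ for all $i$, the module $P/M$ is killed by $x$ and $y$, and it is spanned over $S$ by the elements $w\ffi = \sum_i p_i\,wm_i$. Hence
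\[
0 \to P/M \to R/M \to R/P \to 0
\]
is a free resolution over $S$. Apart from zero rows, its matrix is block diagonal, and each block is the column with entries $p_0,\dots,p_d$.

The $p_i$ have no common zero in $\PP^d$. So the subscheme defined by $P$ is finite and flat over $\PP^d$, hence locally Cohen-Macaulay of pure dimension $d$. Furthermore, $\Ext^1_S(R/P,S)$ is a non-zero direct sum of shifted copies of $S/(p_0,\dots,p_d)$, and the higher Ext modules vanish. By local duality,
\[
H^i_\fm(R/P)^\vee \cong \Ext^{d+1-i}_S(R/P,S)(-d-1).
\]
Thus $R/P$ has depth $d \geq 1$ and dimension $d+1$. So $P$ is saturated, hence unmixed, and it is not ACM. If $c = 2$ there is only one block, and $P/M \cong (R/(x,y))(-t)$. Then $\Ext^1_S(R/P,S) \cong (R/\fa)(t)$ as $R$-modules, which gives the last assertion.
\end{proof}

\begin{lemma} \label{lem-Q}
The ideal $Q$ is generated by $W$, by $x^{d+1}$ and $x^dy$, and by forms of degree $\geq 3a$.
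\end{lemma}

\begin{proof}
The ideal $Q$ contains $K_0$, and it contains $x^dy$ because $P \subset W + (x,y^{3a-1})$. Conversely, let $r \in Q$ be a form of degree $<3a$, and let $\mu \notin W$ be a monomial occurring in $r$. Since $\deg p_i > \deg r$, no two of the summands in $r\ffi = \sum_i rp_im_i$ have a monomial in common. Now $r\ffi$ lies in $K_0$, which is generated by monomials that do not involve the $z_i$. Hence $\mu m_i \in K_0$ for every $i$.

Let $x^jy^l$ be the part of $\mu$ in the variables $x$ and $y$, so that $j+l<3a$. If $j<d$, then the corresponding part of $\mu m_{d-j}$ is $x^dy^{j+l}$. If $(j,l) = (d,0)$, then that of $\mu m_0$ is $x^dy^{3a-1}$. In both cases the product is not in $K_0$, a contradiction. So $\mu \in (x^{d+1},x^dy)$.
\end{proof}

The next lemma is needed only for the last sentence of Theorem \ref{thm-main}.

\begin{lemma} \label{lem-min}
If $c=2$, then $P$ is minimal in its even liaison class.
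\end{lemma}

\begin{proof}
Let $L$ be an unmixed ideal of height two with $H^i_\fm(R/L) \cong H^i_\fm(R/P)(h)$ for $1 \leq i \leq d$. We have to show that $h \leq 0$. For this we may extend $k$ and assume that it is infinite.

Let $f \in L$ be a non-zero form of least degree, say $s$. Choose a $k$-rational point at which neither $f$ nor $x$ vanishes, and let $T \subset R$ be the subalgebra generated by the linear forms that vanish there. Then $T$ is a polynomial ring in $d+2$ variables, $R = T[x]$, and $f$ is monic in $x$ up to a scalar. So $R/(f)$ is a free $T$-module of rank $s$. Its submodule $E = L/(f)$ also has rank $s$, because $\dim R/L = d+1$.

The exact sequence $0 \to E \to R/(f) \to R/L \to 0$ gives $H^{i+1}_\fm(E) \cong H^i_\fm(R/L)$ for $i \leq d$. By Lemma \ref{lem-P}, the module $E$ therefore has depth $d+1$, and so it has projective dimension one over $T$. Local duality over $T$ yields
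\[
\Ext^1_T(E,T) \cong H^d_\fm(R/L)^\vee(d+2) \cong (R/\fa)(t+1-h).
\]
This module is cyclic over $T$, since $x \in \fa$. Hence the minimal free resolution of $E$ over $T$ has the form
\[
0 \to T(-t-1+h) \to \bigoplus_{j=0}^{s} T(-e_j) \to E \to 0,
\]
and the $s+1$ entries of the first map generate $\fa \cap T$.

The ideal $\fa \cap T$ has height $d+2$, so $s \geq d+1$ by Krull's height theorem. By the choice of $s$, it follows that $e_j \geq d+1$ for all $j$. Thus every non-zero entry has degree at most $t-d-h$. On the other hand, the isomorphism $T \cong R/(x)$ takes $\fa \cap T$ to $(y,p_0,\dots,p_d)$, which has the minimal generator $p_1$ of degree $t-d$. We conclude that $h \leq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} in case (b)]
By Lemma \ref{lem-P} and (F1), the ideals $P$ and $Q$ are linked by $K_0$. Both are locally Cohen-Macaulay and non-ACM, since these properties are preserved by links \cite{PS}. Both have generators as required in Proposition \ref{prop-bdl}: for $P$ this is clear from the definition, and for $Q$ it is Lemma \ref{lem-Q}. We obtain an $(a,3a+1)$-pair $I,J$ of ideals that contain no linear form. By (F4) they are locally Cohen-Macaulay and non-ACM, and neither is minimal.

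Let $X$ be defined by $I = yP + W + (x^{2a})$. By Corollary \ref{cor-gap}(b), no sequence of minimal links leads from $X$ to a minimal element. Finally, $I$ is linked in two steps to $P$, which for $c = 2$ is minimal by Lemma \ref{lem-min}.
\end{proof}

\begin{example}
For $c=2$ and $d=1$ the construction gives the curve of degree $15$ in $\PP^3$ with ideal
\[
(x^2y,\ xy^2,\ x^6,\ y^{10},\ y^9z_0^{10} + xyz_1^{17}).
\]
Every sequence of minimal links that starts from this curve uses only complete intersections of type $(3,10)$, and so it meets only curves of degree $15$. Two links on the sextic $x^6=0$ lead to a minimal curve, of degree $9$.
\end{example}

\begin{remark}
One can see where the construction escapes from Gaeta's theorem. The ideal $M$ is ACM, and its residual $K_0 : M$ contains the form $x^d$, whose degree $a-2$ is too small for Proposition \ref{prop-bdl}. Adjoining $\ffi$ removes $x^d$ from the residual but keeps its multiples $x^{d+1}$ and $x^dy$. The price is the loss of the ACM property.
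\end{remark}

We close with the one point at which our argument, like that of \cite{MN}, gives more for non-ACM subschemes of codimension two than for those of higher codimension.

\begin{question}
Is $P$ minimal in its even liaison class when $c \geq 3$? If so, the non-ACM examples above are two links away from a minimal element in every codimension.
\end{question}

\end{document}
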